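# Exact anomalous mobility edges and localisation length in two-dimensional diagonal quasicrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-dimensional generalised Aubry-André model, for which numerical work has found anomalous mobility edges and transport deep in the localised regime. We derive its localisation length at every energy in the limit of strong modulation $\lambda$. This length is independent of the deformation parameter. It is infinite for $|E|\le E_c$, where $E_c$ is the top of the spectrum of the critical Aubry-André chain, and diverges outside this window with exponent $\nu=1$. Outside the window, we prove that spreading is at most polylogarithmic up to times that are stretched-exponentially long in $\lambda$. Inside it, we prove ballistic transport up to times almost of order $\lambda$, so the site-averaged mean square displacement grows without bound as the modulation is strengthened. Duality gives a corresponding edge at weak modulation, including for bichromatic potentials. The results hold for every phase of the potential and almost every period, including $\sqrt2$. They do not determine the spectral type of the infinite plane at fixed $\lambda$.

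## I. Introduction

Quasiperiodic lattices provide some of the few localisation transitions that can be located exactly. The Aubry-André (AA) chain localises at a self-dual point [1], and its generalised (GAA) form has an exact mobility edge [2]. Other chains have anomalous mobility edges, which border on critical states [3]. In two dimensions, exact edges have been obtained by decorating the lattice so that a self-dual description is recovered [4–6].

Much less is known for a non-separable potential on the plain square lattice. Duncan [7] studied the 2D GAA model numerically, and reported critical states and anomalous mobility edges far beyond the self-dual point. The associated transport was seen to disappear for modulations of $10^2$ to $10^3$ times the tunnelling. For the undeformed model, Szabó and Schneider [8] had traced such states to weakly modulated lines, which also carry many-body transport [9]. They argued, and checked numerically, that these states are confined to the bandwidth of the critical AA chain. The proposed position of the edge is therefore theirs, although it has not been proved.

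Rigorous work has avoided these energies. Bourgain, Goldstein and Schlag [10] proved strong-coupling localisation on $\mathbb Z^2$ under a non-degeneracy condition that excludes weak lines. The closest result is that of Bourgain and Kachkovskiy [11] for a related two-particle model. They proved localisation outside neighbourhoods of the degenerate energies. Their theorem concerns infinite times, but it does not locate an edge or describe the states within those neighbourhoods.

Here we locate the edge from both sides and compute the localisation length, for every deformation. Section II defines the model and our measures of localisation. Section III derives the localisation length and the confinement outside the edge. In Sec. IV we establish transport inside the edge, and then treat infinite strips and weak modulation.

## II. The Model and Measures of Localisation

### A. Model

We set the tunnelling to $J=1$ and write $\Delta$ for the sum over nearest neighbours on $\mathbb Z^2$. The 2D GAA model with equal periods $\tau=1/\alpha$ is

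$$H=-\Delta-\lambda V_\beta,\qquad V_\beta=\frac{V}{1-\beta V},\qquad |\beta|<\tfrac12,$$

$$V(x,y)=\cos2\pi(a_x+b_y)+\cos2\pi(a_x-b_y)=2\cos(2\pi a_x)\cos(2\pi b_y),$$

where $a_x=a+\alpha x$ and $b_y=b+\alpha y$. The phases $a,b$ are arbitrary, and Ref. [7] takes $a=b=0$. We assume that

$$\operatorname{dist}(k\alpha,\mathbb Z)\ge c_0|k|^{-3/2}\quad\text{for all integers }k\neq0. \tag{1}$$

This holds for almost every $\alpha$ and, by Roth's theorem, for every irrational algebraic number.

For a site $n=(x,y)$ we put $|n|=\max(|x|,|y|)$, and $Q_r(n)$ is the square of radius $r$ about $n$. Positive constants $c,C$ may depend on $\alpha$, $\beta$ and the parameters fixed in a statement, but never on $\lambda$, the phases or the sites.

### B. Weak Modulation Lines

Along a column, $\lambda V=2\epsilon_x\cos2\pi b_y$ with amplitude $\epsilon_x=\lambda\cos2\pi a_x$, and similarly along a row. We will compare such a line with the AA chain

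$$(h_{\epsilon,b}\psi)(y)=-\psi(y+1)-\psi(y-1)-2\epsilon\cos(2\pi b_y)\psi(y),$$

which is critical at $\epsilon=1$. Let $\Sigma_\epsilon$ be its spectrum, $M_j(b)$ its $j$-step transfer matrix at energy $z$, and $L(z,\epsilon)$ its Lyapunov exponent. We use the following published facts.

**(K1)** $\Sigma_\epsilon$ is independent of $b$, even in $\epsilon$ and symmetric about zero, and $\Sigma_\epsilon=\epsilon\Sigma_{1/\epsilon}$. The Thouless formula holds, so $L(E+i\eta,\epsilon)\ge L(E,\epsilon)$ and $L(z,\epsilon)\geq\log\operatorname{dist}(z,\Sigma_\epsilon)$ [12].

**(K2)** $L\ge\max(0,\log|\epsilon|)$, with equality on $\Sigma_\epsilon$ [13].

**(K3)** The Lyapunov exponents of analytic matrix cocycles over an irrational rotation, invertible or not, are continuous in the cocycle [14]. Together with Ref. [15], this gives $\sup_b\|M_j(b)\|\le C_\kappa e^{(L+\kappa)j}$ for each $\kappa>0$, uniformly on compact sets of $(z,\epsilon)$.

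**(K4)** For $0<\epsilon<1$ and almost every $b$, the spectrum is purely absolutely continuous [16]. Hence an open interval that meets $\Sigma_\epsilon$ meets it in positive length. For almost every $E\in\Sigma_\epsilon$, $\sup_{j,b}\|M_j(b)\|<\infty$ [17].

### C. Decay Rate and Escape Probability

Let $G(z;n,m)=\langle n|(H-z)^{-1}|m\rangle$, with $z=E+i\eta$. The inverse localisation length at distance $r$ is

$$\xi^{-1}(E;\eta,r)=-\frac1r\log\sup_{|n-m|\ge r}|G(z;n,m)|.$$

To measure transport from a site $n$ we use

$$P_I(n;r,T)=\frac{\eta}{\pi}\int_I\sum_{|m-n|\ge r}|G(E+i\eta;m,n)|^2\,dE,\qquad \eta=\frac1{2T}.$$

By Parseval's identity, $P_{\mathbb R}$ is the probability of being at least $r$ from the starting site, averaged over time with weight $e^{-t/T}/T$. Thus $P_I$ is the contribution of the energies in $I$ to this probability.

## III. Localisation and the Mobility Edge

### A. The Localisation Length

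Every amplitude is approached by some line of the lattice, and the slowest decay will dominate. We therefore define

$$\gamma_*(E)=\inf_{\epsilon}L(E,\epsilon),\qquad E_+(\epsilon)=\max\Sigma_\epsilon,\qquad E_c=E_+(1).$$

For $\tau=\sqrt2$, Ref. [8] gives $E_c\approx2.703$.

**Lemma 1.** For $|E|\le E_c$, $\gamma_*(E)=0$. For $|E|>E_c$,

$$\gamma_*(E)=\log\epsilon_*, \tag{2}$$

where $\epsilon_*>1$ is the unique positive solution of $E_+(\epsilon_*)=|E|$. As $|E|\downarrow E_c$, $\gamma_*(E)\sim(|E|-E_c)/v$ for a constant $v\in[E_c/2,E_c]$.

*Proof.* The function $E_+(\epsilon)=\|h_{\epsilon,b}\|$ is even and convex, with $E_+(0)=2$. Let $v_-$ and $v$ be its left and right derivatives at $1$. The identity $E_+(\epsilon)=\epsilon E_+(1/\epsilon)$ gives $v_-+v=E_c$, and $0\le v_-\le v$. Hence $v\in[E_c/2,E_c]$, and $E_+$ increases strictly to infinity on $[1,\infty)$.

If $|E|\le2$, then $E\in\Sigma_0$. If $2<|E|\le E_c$, then $|E|=E_+(\epsilon)$ for some $\epsilon\le1$. In both cases (K2) gives $\gamma_*=0$.

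Now take $E>E_c$, the other sign being symmetric. For $|\epsilon|\ge\epsilon_*$, (K2) gives $L\ge\log\epsilon_*$, with equality at $\epsilon_*$. For $|\epsilon|<\epsilon_*$, the energy lies above the spectrum, and $L$ is the limit of $j^{-1}\int\log\det(E-h_{\epsilon,b}|_{[1,j]})\,db$. Since $\log\det$ is concave on positive matrices, $L$ is concave and even in $\epsilon$. By continuity it is at least $L(E,\epsilon_*)$. This proves (2), and expanding $E_+$ at $1$ gives the asymptotics. ∎

Our main result is that $\gamma_*$ is the decay rate of the full two-dimensional model.

**Theorem 1.**

(a) Fix $0<\gamma<\gamma_1$. There is $c>0$ such that, for all large $\lambda$, all $E$ with $\gamma_*(E)\ge\gamma_1$, all $e^{-\lambda^c}\le\eta\le1$ and all sites $n,m$,

$$|G(z;n,m)|\le\eta^{-1}e^{-\gamma(|n-m|-N)},\qquad N=\lceil\log^8(\lambda/\eta)\rceil. \tag{3}$$

(b) Fix any real $E$ and $\gamma>\gamma_*(E)$. There are $r_0,\eta_0>0$ such that, for all large $\lambda$, $0<\eta\le\eta_0$ and $r_0\le r\le\lambda^{1/4}$, we have $\xi^{-1}(E;\eta,r)\le\gamma$.

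Combining the two parts, and using $|G|\le1/\eta$ when $\gamma_*=0$, we obtain

$$\lim_{\lambda\to\infty}\xi^{-1}(E;\lambda^{-s},\lambda^{1/4})=\gamma_*(E)\quad\text{for every real }E\text{ and }s>0. \tag{4}$$

The limiting edges are therefore exactly $\pm E_c$ for every $\beta$, and the localisation length diverges there with exponent $\nu=1$.

We prove (a) by showing that resonant sites are too sparse to carry a particle, first on a line and then in the plane. Fix $\gamma'$ with $\gamma<\gamma'<\gamma_1$, and assume $\gamma_*(E)\ge\gamma_1$ and $0<\eta\le1$.

### B. Resonances on a Line

The next estimate is in the spirit of Refs. [16,18]. We give a proof because we need it uniformly in all amplitudes and energies.

**Lemma 2.** There is $\kappa_0>0$ such that, for all large $k$, uniformly in $z$ and real $\epsilon$, the following holds for $b$ outside $16k^2$ arcs of length $e^{-\kappa_0k/8}$. On some interval $Y=[y_-,y_+]$ with $k-1\le\pm y_\pm\le k$, the resolvent $g=(h_{\epsilon,b}|_Y-z)^{-1}$ obeys

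$$|g(0,y)|\le e^{37k},\qquad |g(0,y_\pm)|\le\tfrac13e^{-\gamma'(|y_\pm|+1)}.$$

*Proof.* Put $\kappa_0=\min\{1,(\gamma_1-\gamma')/10\}$. We first choose $\mu$ and $\kappa\in[\kappa_0,4]$ such that

$$\gamma'+10\kappa\le\mu\le L,\qquad \|M_j(b)\|\le e^{\kappa k+(\mu+\kappa)j}\ \text{ for all }j,b. \tag{5}$$

Let $s=\max(|\epsilon|,|z|)$. If $s\le8e^{\gamma'+40}$, take $\mu=L$ and $\kappa=\kappa_0$, and use (K3). Otherwise take $\mu=\log(s/8)$ and $\kappa=4$. Then $\|M_1\|\le4s\le e^{\mu+\kappa}$, and $L\ge\mu$ follows from (K2) if $|\epsilon|\ge s/8$ and from (K1) if not.

Write $b'=b-k\alpha$, and call $b$ bad if $\|M_{2k+1}(b')\|<e^{\mu(2k+1)-5\kappa k}$. With $p=3k+1$, a bad $b$ has, by (5),

$$\|M_p(b'-j\alpha)\|\le e^{\mu p-2\kappa k}\qquad(0\le j<k).$$

The function $F=\operatorname{tr}M_p^\dagger M_p$ is a positive trigonometric polynomial of degree at most $2p$, and $\int\log F\ge2p\mu$. So $\log F-\int\log F\le-3\kappa k$ at these $k$ points.

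Factorising $F$ expresses this difference as a sum of at most $16k$ mean-zero functions $u(b)=\log|e^{2\pi ib}-\zeta|$, with $|\zeta|\le1$. One of them satisfies

$$\sum_{j<k}u(b'-j\alpha)\le-3\kappa k/16. \tag{6}$$

With $\theta=\arg\zeta/2\pi$ we have $u(b)\ge\log[2\operatorname{dist}(b-\theta,\mathbb Z)]$. By (1), $u$ therefore agrees with $\tilde u=\max\{u,\log(c_0k^{-3/2})\}$ at all but one of the points.

The function $\tilde u$ has non-negative mean and variation $O(\log k)$. By (1) the points have discrepancy $O(k^{-1/2})$, so Koksma's inequality [19] gives $\sum_j\tilde u(b'-j\alpha)\ge-C\sqrt k\log k$. Comparison with (6) forces $u\le-\kappa k/8$ at the remaining point. That point lies in an arc of length $e^{-\kappa k/8}$ about $\theta$. There are at most $16k$ choices of $\theta$ and $k$ choices of $j$, which covers all bad $b$.

Up to signs, the entries of $M_{2k+1}(b')$ are the determinants of $h_{\epsilon,b}-z$ on the four allowed intervals. If $b$ is not bad, one of them has modulus at least $\frac12e^{\mu|Y|-5\kappa k}$. Cramer's rule and (5) then give $|g(0,y)|\le2e^{9\kappa k-\mu(|y|+1)}$, which implies both bounds. ∎

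### C. Resonances in the Plane

Take $k=\lfloor\log\lambda/[4(37+\gamma')]\rfloor$ and $\ell=k+1$. We call a site $n$ *regular* if every $\psi$ that solves $(H-z)\psi=0$ on $Q_\ell(n)$ satisfies

$$|\psi(n)|\le\max_{0<|m-n|\le\ell}e^{-\gamma'|m-n|}|\psi(m)|. \tag{7}$$

We call $n$ *soft* if $|\lambda V_\beta(n)+E|<4e^{\gamma'}$. A site that is not soft is regular, directly from the equation at that site. The map $V\mapsto V_\beta$ is bi-Lipschitz on $[-2,2]$, so the values of $V$ at soft sites lie in an interval of length $C/\lambda$.

**Lemma 3.** There is $c>0$ such that, for large $\lambda$ and $\log^8\lambda\le N\le\lambda^c$, every square $Q_N$ contains at most $CN^{6/7}$ irregular sites.

*Proof for $|E|\le\lambda^{1/2}$.* By (1), all but one column of the concentric square $Q_{2N}$ have $|\cos2\pi a_x|\ge cN^{-3/2}$, and likewise for rows. Away from the exceptional column and row, $|\lambda V_\beta|\ge c\lambda N^{-3}\ge\lambda^{3/4}$, so these sites are regular. By symmetry it suffices to consider the exceptional column, of amplitude $\epsilon$.

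If $|\epsilon|>\lambda^{1/4}$, its soft sites have $b_y$ in two arcs of length $C\lambda^{-1/8}$. By (1) there are at most two such sites.

If $|\epsilon|\le\lambda^{1/4}$, then $\lambda|V_\beta-V|\le C\lambda^{-1/2}$ on the column. Take a site $n$ on it that is more than $\ell$ from the exceptional row and whose phase avoids the arcs of Lemma 2. At the sites beside the interval $Y$ about $n$, the equation gives $|\psi|\le C\lambda^{-3/4}\max_{Q_\ell(n)}|\psi|$. On $Y$ we therefore have

$$(h_{\epsilon,b}-z)\psi=f,\qquad |f|\le C\lambda^{-1/2}\max_{Q_\ell(n)}|\psi|.$$

Let $X$ denote the right side of (7). Applying $g$ gives

$$|\psi(n)|\le\tfrac23X+Cke^{37k}\lambda^{-1/2}\big(|\psi(n)|+e^{\gamma'\ell}X\big).$$

Since $e^{(37+\gamma')k}\le\lambda^{1/4}$, the site is regular. For small $c$, each arc contains the phase of at most one site of the column in $Q_N$. This leaves $O(\log^2\lambda)$ irregular sites.

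*Proof for $|E|>\lambda^{1/2}$.* We count soft sites through repeated differences, an idea also used in Ref. [11]. Put $A=2\pi(a_x+b_y)$ and $B=2\pi(a_x-b_y)$. All soft sites obey

$$\cos A+\cos B=w+O(1/\lambda) \tag{8}$$

for a single $w$ with $|w|\ge c\lambda^{-1/2}$.

Suppose that $n$ and $n+d$ are soft sites of $Q_N$, with $d=(d_1,d_2)\ne0$. Set $\phi=\pi\alpha(d_1+d_2)$, $\chi=\pi\alpha(d_1-d_2)$, $U=\cos(A+\phi)$ and $U'=\cos(B+\chi)$. The sum and difference of the two conditions (8) give

$$U\cos\phi+U'\cos\chi=w+O(1/\lambda),\qquad (1-U^2)\sin^2\phi=(1-U'^2)\sin^2\chi+O(1/\lambda).$$

Multiplying the second relation by $\cos^2\chi$ and eliminating $U'\cos\chi$ yields

$$\sin(2\pi\alpha d_1)\sin(2\pi\alpha d_2)\,U^2+2w\sin^2\chi\cos\phi\;U+q=O(1/\lambda),$$

where $q$ does not depend on $n$.

If $d_1d_2\ne0$, the quadratic coefficient has modulus at least $cN^{-3}$. If $d_1d_2=0$, it vanishes and $\chi=\pm\phi$. The linear coefficient then has modulus at least $\frac12|w|\sin^22\phi\ge cN^{-3}\lambda^{-1/2}$.

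In either case $U$ is confined to two intervals of length $\lambda^{-1/3}$, and by symmetry so is $U'$. Then $(a_x,b_y)$ lies in at most 32 boxes of side $C\lambda^{-1/6}$. By (1), each displacement $d$ occurs at most 32 times.

Now divide the torus of $(a_x,b_y)$ into cells of side comparable to $\delta=N^{-6/7}$. The set (8) meets only $O(1/\delta)$ cells. To see this, use a $\delta$-grid in $(A,B)$ on a quadrant where both cosines are monotone. Along the diagonal in which both decrease, cells two or more steps apart have values differing by at least $c\delta^2\gg1/\lambda$. So each such diagonal has at most two cells that meet (8).

Two sites in the same cell have $\operatorname{dist}(\alpha d_i,\mathbb Z)\le C\delta$ for $i=1,2$. By (1) there are $O((N\delta^{2/3})^2)=O(N^{6/7})$ such displacements. Pairing every soft site with one fixed soft site in its cell bounds the total by $C/\delta+CN^{6/7}$. ∎

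### D. Bounds on the Green's Function

*Proof of Theorem 1(a).* After decreasing $c$, Lemma 3 applies to the $N$ in (3). Let $\psi$ solve $(H-z)\psi=0$ on $Q_N(0)$, and write $\Psi(r)$ and $s(r)$ for the maxima of $|\psi|$ over $|n|\le r$ and $|n|=r$.

The restriction of $H$ to a square is self-adjoint, so $\Psi(r-1)\le CN\eta^{-1}s(r)$. We can therefore choose an integer $R=O(\log(\lambda/\eta))$ with

$$\Psi(r-1)\le\tfrac12e^{\gamma'R}s(r),\qquad 1\le r\le N. \tag{9}$$

Suppose that an annulus $r_1<|n|<r_2\le N$ contains only regular sites, and that $r_2-r_1>2R+\ell$. Start at radius $r_1+R$ and iterate (7) until $|n|\le r_1$ or $|n|\ge r_2-\ell$. This gives

$$s(r_1+R)\le\max\big\{e^{-\gamma'R}\Psi(r_1),\ e^{-\gamma'(r_2-r_1-R-\ell)}\Psi(r_2)\big\}.$$

Together with (9), it follows that

$$\Psi(r_1)\le e^{-\gamma'(r_2-r_1-2R-\ell)}\Psi(r_2).$$

For narrower annuli this inequality is trivial.

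The radii of the irregular sites cut $[0,N]$ into $O(N^{6/7})$ intervals, and $N^{6/7}(2R+\ell)=O(N^{55/56})$. Multiplying the inequalities gives $|\psi(0)|\le e^{-\gamma N}\Psi(N)$ for large $\lambda$.

Apply this repeatedly to $\psi=G(z;\cdot,m)$, starting at $n$ and recentring at the maximising site. It can be applied at least $|n-m|/N-1$ times before the square contains $m$. Since $|G|\le1/\eta$, Eq. (3) follows. ∎

*Proof of Theorem 1(b).* Choose $\epsilon_0$ and a new $\gamma'$ with $L(E,\epsilon_0)<\gamma'<\gamma$. By (K3), fix $j$ such that $\|M_j(b)\|\le\frac14e^{\gamma'j}$ for all $b$.

By equidistribution, we can move the origin to a site whose column has amplitude within $1/\lambda$ of $\epsilon_0$, and for which $|\cos2\pi b_y|>1/(20r)$ whenever $|y|\le2r$. By (1), all sites of $Q_{2r}(0)$ off that column have

$$|\lambda V_\beta|\ge c\lambda r^{-5/2}\ge c\lambda^{3/8}. \tag{10}$$

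Let $\psi=G(z;\cdot,0)$, and suppose that $|\psi(n)|\le e^{-\gamma r}$ for all $|n|\ge r$. Let $n_1$ maximise $e^{\gamma'|n|}|\psi(n)|$ over $|n|\le r+j+2$. The equation at the origin bounds this maximum below by a constant, so $|n_1|<r$ when $r_0$ is large. By (10), $n_1$ lies on the column. We may take $n_1=(0,y_1)$ with $y_1\ge0$.

For $y_1<y\le y_1+j$, the column values solve the AA equation at $(E,\epsilon_0)$ up to an error $C(\eta+\lambda^{-3/8})|\psi(n_1)|$. The values at $y_1+j$ and $y_1+j+1$ are at most $e^{-\gamma'j}|\psi(n_1)|$. Propagating them backwards, with $\|M_j^{-1}\|=\|M_j\|$, gives

$$|\psi(n_1)|\le\Big[\tfrac{\sqrt2}{4}+C_j(\eta+\lambda^{-3/8})\Big]|\psi(n_1)|.$$

This is a contradiction for small $\eta_0$ and large $\lambda$. ∎

## IV. Transport Across the Anomalous Mobility Edge

### A. Confinement and Ballistic Motion

Take $I=\{E:\gamma_*(E)\ge\gamma_1,\ |E|\le2\|H\|\}$. Inserting (3) into the definition of $P_I$ gives, for every starting site,

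$$P_I(n;r,T)\le e^{-\gamma r}\qquad\text{for }r\ge4\lceil\log^8(2\lambda T)\rceil,\quad1\le T\le\tfrac12e^{\lambda^c}. \tag{11}$$

Energies beyond $2\|H\|$ contribute at most $Cr4^{-r}$, by the Neumann series. Hence no power-law spreading occurs outside the edge over this range of times. Inside the edge, every energy interval contributes to transport.

**Theorem 2.** Fix a non-empty open interval $I\subset(-E_c,E_c)$ and $0<\kappa<1/2$. There is $c>0$ such that, for all large $\lambda$, a set of sites $n$ of lower density at least $c/\lambda$ satisfies

$$P_I(n;T,T)\ge c\quad(1\le T\le\lambda^{1-\kappa}),\qquad P_I(n;\lambda^{\kappa/7},T)\ge c\quad(T\ge\lambda^{1-\kappa}).$$

*Proof.* We obtain transport from bounded transfer matrices, following the one-dimensional idea of Ref. [20].

*Choice of sites.* Take a closed interval $I'\subset I$ with non-empty interior. By the proof of Lemma 1 and continuity of the spectrum, this interior meets $\Sigma_\epsilon$ for an open set of $\epsilon\in(0,1)$. By (K4), there are then a constant $C_0$ and a set $\mathcal E\subset(0,1)$ of positive measure such that, for $\epsilon\in\mathcal E$, the set

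$$K_\epsilon=\{E\in I':\sup_{j,b}\|M_j(b)\|\le C_0\}$$

has length at least $c$.

Put $T_1=\lambda^{1-\kappa}$, $\Lambda=T_1\log^2\lambda$ and $\rho=\lambda^{\kappa/7}$. We select the sites for which, with the origin moved to that site, the column amplitude is within $1/\lambda$ of some $\epsilon\in\mathcal E$ and

$$\sum_{|y|\le2\Lambda}|\cos2\pi b_y|^{-1}<\lambda^{1-\kappa/2}. \tag{12}$$

For $s<1$, the $s$-th power of this sum has mean at most $C_s\Lambda$. Taking $s$ close to $1$, Markov's inequality shows that (12) holds for at least half of all $b$. The two conditions thus define an open set of phases of area at least $c/\lambda$, and equidistribution gives the stated density. Fix such a site and write $K=K_\epsilon$.

*A dichotomy.* Let $1\le S\le T_1$, let $z$ be within $D/S$ of $K$ for a fixed $D$, and put

$$\psi=G(z;\cdot,0),\qquad X=\max_{x,y}e^{-|x|/\rho-|y|/S}|\psi(x,y)|.$$

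We claim that

$$X\le\lambda^{-2}\|\psi\|\qquad\text{or}\qquad\sum_{|m|\ge S}|\psi(m)|^2\ge c_DSX^2. \tag{13}$$

If the maximum is attained outside the rectangle $|x|\le\lambda^{\kappa/6}$, $|y|\le\Lambda$, the first alternative holds. Inside the rectangle and off the column, (1) and (12) give $|\lambda V_\beta|\ge c\lambda^{\kappa/4}$, which excludes a maximum there. We may therefore assume that it is attained at $(0,y_1)$ with $0\le y_1\le\Lambda$. Set $\mu=|\psi(0,y_1)|\ge X$.

For $|x|\le2$ and $y_1\le y\le y_1+3S+1$, we have $|\psi(x,y)|\le C\mu$. The equation at $x=\pm1$ then gives

$$|\psi(\pm1,y)|\le\frac{C\mu}{\lambda|\cos2\pi b_y|}\qquad(y_1<y\le y_1+3S).$$

By (12), these values act on the column as a source of total size at most $C\mu\lambda^{-\kappa/2}$.

The remaining coefficients of the column equation differ by $O((D+1)/S)$ from those of the AA chain at an energy in $K$. By Grönwall's inequality, its transfer matrices over at most $3S$ steps are bounded by a constant depending on $D$. Propagating backwards gives

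$$|\psi(0,y)|+|\psi(0,y+1)|\ge c_D\mu\qquad(y_1\le y\le y_1+3S).$$

Squaring and summing over $y\ge y_1+S$ proves (13).

*Times $T\le T_1$.* Take $S=T$ and $E\in K$. The equation at the origin gives $X\ge c$, while $\|\psi\|\le2T\le2\lambda$. The second alternative in (13) must hold, so $\eta\sum_{|m|\ge T}|\psi(m)|^2\ge c$. Integration over $K$ proves the first bound.

*Times $T\ge T_1$.* Let $\sigma$ be the spectral measure of the initial site, and let $K^D$ be the $D/T_1$-neighbourhood of $K$. At $T=T_1$ we have just shown that $\operatorname{Im}G(z;0,0)=\eta\|\psi\|^2\ge c$ on $K$. The Poisson representation gives

$$c\le\int_K\operatorname{Im}G(z;0,0)\,dE\le\pi\sigma(K^D)+1/D.$$

Hence $\sigma(K^D)\ge c$ for a large fixed $D$. For every later $T$, the same representation gives $\int_{K^{D+1}}\eta\|\psi\|^2dE\ge\frac\pi2\sigma(K^D)$.

On $K^{D+1}$, either alternative in (13) with $S=T_1$ implies $X^2\le C\|\psi\|^2/T_1$. The sites with $|m|<\rho$ therefore carry at most a fraction $C\rho^2/T_1\le\frac12$ of $\|\psi\|^2$. Since $K^{D+1}\subset I$ for large $\lambda$, the second bound follows. ∎

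At $T=\lambda^{1-\kappa}$, the mean square displacement averaged over *all* starting sites is thus at least $c\lambda^{1-2\kappa}$, which diverges with $\lambda$. The loss of transport seen in Ref. [7] cannot persist in the infinite lattice. It is consistent with the sample size used there: lines with $|\epsilon|<1$ form a fraction of about $2/(\pi\lambda)$ of all lines, so a sample of side 60 typically has none once $\lambda\gtrsim10^2$.

### B. Infinite Strips

The same decay rate appears at real energies and infinite length. Restrict $H$ to $|x|\le W$ with open boundaries, and put $w=2W+1$. Its transfer matrix in the $y$ direction is

$$\mathcal A(b)=\begin{pmatrix}-\mathcal D(b)&-1\\1&0\end{pmatrix},\qquad\mathcal D=E+\Delta_x+\lambda V_\beta.$$

The $2w$ Lyapunov exponents occur in opposite pairs. Let $\gamma_{\min}$ be the smallest non-negative one.

**Proposition.** (i) For fixed $W$ and real $E$, if $\lambda\to\infty$ with $\lambda\cos2\pi a\to\epsilon$, then $\gamma_{\min}\to L(E,\epsilon)$.

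(ii) If $\beta=0$ and $\cos2\pi a=0$, then $\gamma_{\min}=0$ at $E=0$, for every $W$ and every $\lambda$.

*Proof.* (i) Exactly $w-1$ diagonal entries of $\mathcal A$ are of order $\lambda$. Along a subsequence on which $a$ converges, their product divided by $\lambda^{w-1}$ tends to a non-zero analytic function $f(b)$. Expanding the minors gives

$$\lambda^{1-w}\textstyle\bigwedge^{w-1}\mathcal A\to f\oplus0,\qquad\lambda^{1-w}\bigwedge^{w}\mathcal A\to fM_1\oplus0.$$

By (K3), the top exponents tend to $\int\log|f|$ and $\int\log|f|+L(E,\epsilon)$. The difference of the two top exponents is $\gamma_{\min}$.

(ii) Here $V$ is odd in $x$. The involution $(\Gamma\psi)(x)=(-1)^x\psi(-x)$ anticommutes with $\mathcal D$, so $\operatorname{diag}(\Gamma,-\Gamma)$ anticommutes with $\mathcal A$. Thus $\mathcal A$ exchanges its two eigenspaces and conjugates the two-step cocycles on them, up to a shift of $b$. Rotation by $2\alpha$ is ergodic, so every exponent has even multiplicity. If none vanished, the number of positive exponents would be $w$, which is odd. ∎

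Part (ii) is an analogue of the odd-channel effect in wires with random hopping [21]. In the present model the disorder is diagonal, and the symmetry is supplied by reflection in the weak line.

### C. Weak Modulation and the Bichromatic Potential

Our proofs apply (1) to $x$ and $y$ separately. They therefore also cover $a_x=a+\alpha_1x$ and $b_y=b+\alpha_2y$ when both frequencies satisfy (1). In Lemma 3 one takes $\phi,\chi=\pi(\alpha_1d_1\pm\alpha_2d_2)$, and the lower bounds use rows or columns as appropriate. Then $\gamma_*$ is the smaller of the two rates and $E_c$ the larger of the two edges.

This product potential is dual to the bichromatic potential of Ref. [7],

$$\cos2\pi\alpha_1(x+y)+\cos2\pi\alpha_2(x-y),\qquad\alpha_i=1/\tau_i.$$

For $\beta=0$, the Hamiltonian preserves the span of the plane waves with wave vectors $\mathbf k+2\pi j_1\alpha_1(1,1)+2\pi j_2\alpha_2(1,-1)$. As in the duality of Ref. [8], it acts on the lattice of Bragg orders $(j_1,j_2)$ as

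$$\frac\lambda2\Big[-\Delta-\frac4\lambda\,2\cos2\pi(a+\alpha_1j_1)\cos2\pi(b+\alpha_2j_2)\Big],\qquad a,b=\frac{k_x\pm k_y}{4\pi}.$$

Theorems 1 and 2 thus apply in momentum space with modulation $4/\lambda$. As $\lambda\to0$, they give an edge at

$$|E|=\tfrac12\lambda E_c\,[1+o(1)].$$

Outside it, a plane wave spreads over only polylogarithmically many Bragg orders up to times $\exp(\lambda^{-c})$. Inside it, a fraction at least $c\lambda$ of wave vectors spreads ballistically over $\lambda^{-1+\kappa}$ orders. This includes $\tau_1=\sqrt2$ and $\tau_2=(1+\sqrt5)/2$, whose potential has no weak rows or columns in real space.

## V. Conclusions

We have determined the strong-modulation localisation length of the 2D GAA model with equal periods. Equations (2) and (4) express it through the bandwidth of the AA chain alone. They prove the position of the edge proposed in Ref. [8], extend it to every deformation, and give the exponent $\nu=1$. Equation (11) and Theorem 2 show that the edge separates polylogarithmic confinement from ballistic motion, and that the range of this motion grows with the modulation.

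Two questions remain open. Our confinement bound in the plane stops at times $\exp(\lambda^c)$, so it does not establish pure point spectrum outside the edge. Inside the edge, we have not shown that the states are multifractal or that spreading continues forever at fixed $\lambda$. Our ballistic estimate ends near the distance at which weak lines cross, and further progress will require control of the scattering at those crossings.

## References

[1] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

[2] S. Ganeshan, J. H. Pixley, and S. Das Sarma, Phys. Rev. Lett. **114**, 146601 (2015).

[3] T. Liu, X. Xia, S. Longhi, and L. Sanchez-Palencia, SciPost Phys. **12**, 027 (2022).

[4] Y. Wang, L. Zhang, Y. Wan, Y. He, and Y. Wang, arXiv:2209.14741.

[5] J.-H. Zhang, S.-Z. Li, and Z. Li, arXiv:2611.19152.

[6] C. Wu, Y. Shi, J. Kang, Q. Zhang, S. Liu, and G. Chen, arXiv:2611.23823.

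[7] C. W. Duncan, arXiv:2310.06405.

[8] A. Szabó and U. Schneider, Phys. Rev. B **101**, 014205 (2020); arXiv:1909.02048.

[9] A. Štrkalj, E. V. H. Doggen, and C. Castelnovo, arXiv:2204.05198.

[10] J. Bourgain, M. Goldstein, and W. Schlag, Acta Math. **188**, 41 (2002).

[11] J. Bourgain and I. Kachkovskiy, Geom. Funct. Anal. **29**, 3 (2019); arXiv:1811.09692.

[12] J. Avron and B. Simon, Duke Math. J. **50**, 369 (1983).

[13] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983); J. Bourgain and S. Jitomirskaya, J. Stat. Phys. **108**, 1203 (2002).

[14] A. Avila, S. Jitomirskaya, and C. Sadel, J. Eur. Math. Soc. **16**, 1915 (2014).

[15] A. Furman, Ann. Inst. H. Poincaré Probab. Statist. **33**, 797 (1997).

[16] S. Jitomirskaya, Ann. Math. **150**, 1159 (1999).

[17] A. Avila, B. Fayad, and R. Krikorian, Geom. Funct. Anal. **21**, 1001 (2011).

[18] M. Goldstein and W. Schlag, Ann. Math. **154**, 155 (2001).

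[19] L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences* (Wiley, 1974), Ch. 2.

[20] D. Damanik and S. Tcheremchantsev, Commun. Math. Phys. **236**, 513 (2003).

[21] P. W. Brouwer, C. Mudry, B. D. Simons, and A. Altland, Phys. Rev. Lett. **81**, 862 (1998).
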